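\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Ex}{\mathscr{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\br}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

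\begin{document}
\title{The Chaotic Representation Property of Families of Martingales with Random Predictable Covariations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the chaotic representation property (CRP) for the family of martingales generated by a continuous martingale and a compensated jump measure, without assuming that the predictable covariations are deterministic. The iterated integrals of deterministic functions are then no longer orthogonal, and the CRP means that they are total in $L^2$. The main result is Theorem \ref{thm:main}. Let $\K$ be a bounded set of L\'evy characteristics. All processes whose predictable characteristics stay in $\K$ have the CRP if and only if the elements of $\K$ have a common Gaussian covariance and their L\'evy measures are at bounded total variation distance from each other. If this condition is violated, the CRP fails for a process which has the predictable representation property. This gives a sharp answer to a question of Di Tella and Engelbert. We also prove that the CRP fails for regular one-dimensional diffusions whose coefficient grows at least like $\log^p|x|$ with $p>1$. The results are applied to Hawkes processes, tempered stable processes, changes of measure and Teugels martingales.
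\end{abstract}

\section{Introduction}
The expansion of a square integrable functional into multiple integrals goes back to Wiener \cite{W38}. It\^o gave it an orthogonal form, first for Gaussian measures \cite{I51} and then for processes with independent increments \cite{I56}. Meyer \cite{M76} observed that iterated integrals of deterministic functions can be formed, and are orthogonal, for every martingale $X$ with $\br{X,X}_t=t$. If they span all of $L^2$, one speaks of the \emph{chaotic representation property} (CRP). \'Emery \cite{E89} established it for certain Az\'ema martingales, and Nualart and Schoutens \cite{NS00} for the Teugels martingales of a L\'evy process. The CRP implies the \emph{predictable representation property} (PRP), and the converse is false \cite{E96}.

Di Tella and Engelbert \cite{DE16} found a general mechanism behind the CRP. They call a family of square integrable martingales \emph{compensated-covariation stable} if it contains $[X,Y]-\br{X,Y}$ whenever it contains $X$ and $Y$. Their Theorem 5.8 says that such a family has the CRP provided that its monomials are total and all the processes $\br{X,Y}$ are \emph{deterministic}. Product and moment formulas in the same setting were obtained in \cite{DG18}.

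Deterministic covariations exclude most processes with feedback, such as self-exciting point processes, regime-switching L\'evy processes and diffusions. The concluding section of \cite{DE16} singles out random predictable covariations as a major extension and asks under which conditions it is possible. The iterated integrals are still defined in that case. What is lost is their orthogonality, and the question is whether they remain total.

Most earlier work avoids this question by returning to an orthogonal situation. For Markov chains and marked point processes, Biane \cite{B90} and Cohen \cite{C11} rescale the compensated jumps by a predictable factor which makes the covariations deterministic; see also \cite{E91}. Di Nunno and Sjursen \cite{DS12} condition on the whole intensity. Hillairet and R\'eveillac \cite{HR22} expand a counting process with respect to a Poisson measure in which it is embedded. Jamshidian \cite{J05} admits random covariations and obtains the PRP, and in \cite{J08} he derives identities for iterated integrals, in particular of counting processes, with an application to chaotic representation. Non-orthogonal expansions are also known in models with a special algebraic structure, notably for superprocesses (Dynkin \cite{D88}). We are not aware of a general criterion. The question has gained practical interest since iterated It\^o integrals of prices were proposed as hedging instruments \cite{GWZ26}.

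The aim of this paper is to determine how much randomness in the covariations is compatible with the CRP. We consider the compensated-covariation stable family generated by a continuous martingale $M$ and a compensated jump measure $\mu-\nu$. It is introduced, together with its iterated integrals, in Section \ref{sec:def}.

In Section \ref{sec:pos} we prove that the CRP holds if $\br M$ is deterministic and the total variation distance of $\nu$ from some deterministic measure is exponentially integrable (Theorem \ref{thm:suff}). The jumps may have infinite activity and $\nu$ may depend on the past in any way. No Markov property and no uniqueness for a martingale problem are assumed. Under a domination condition, every bounded random variable even has a convergent chaos expansion (Corollary \ref{cor:exp}).

Section \ref{sec:main} contains the main result (Theorem \ref{thm:main}), which shows that this is the exact limit. Prescribe a bounded set $\K$ in which the differential characteristics $(c_t,\kappa_t)$ must stay. Then the CRP is guaranteed if and only if $c$ is constant on $\K$ and the measures $\kappa$ in $\K$ form a set of finite diameter in total variation. For every other $\K$ we construct a process with the PRP and without the CRP. The threshold is thus given by total variation, and not by the Hellinger distance which governs absolute continuity.

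The counterexamples of Section \ref{sec:main} depend on the whole past. In Section \ref{sec:diff} we show that the Markov property and smooth coefficients do not help: the solution of $\dd X=\sqrt{a(X)}\,\dd W$ fails to have the CRP already for $a(x)=\log^2(\e+x^2)$.

Section \ref{sec:appl} is devoted to applications. In particular, we show there that the totality of the monomials in \cite[Theorem 5.8]{DE16} cannot be replaced by the PRP.

\section{Basic Definitions and Notations}\label{sec:def}
We use the notation of \cite{JS03} for stochastic integrals and random measures. We fix $T>0$, an integer $d\ge0$, a standard Borel space $E$, and Borel sets $E_n$ increasing to $E$. The standard example is $E=\R^d\setminus\{0\}$ with $E_n=\{|x|>1/n\}$. The total variation norm is denoted by $\|\cdot\|$. For two possibly infinite measures, $\|r-r'\|$ is the supremum over $n$ of their distances on the marks in $E_n$.

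\begin{definition}\label{def:model}
Let $M$ be a continuous $\R^d$-valued process with $M_0=0$. Let $\mu$ be a random counting measure on $(0,T]\times E$ which is finite on each $(0,T]\times E_n$ and a.s.\ has at most one point at each time. Let $\F^0_t$ be the $\sigma$-field generated by $M$ and $\mu$ up to time $t$, and $(\F_t)$ the usual augmentation. We call $(M,\mu)$ a \emph{model} if, relative to $(\F_t)$,

(i) $M$ is a local martingale;

(ii) the compensator $\nu$ of $\mu$ a.s.\ charges no set $\{t\}\times E$;

(iii) the matrix $\br M_T$ and the variables $\nu((0,T]\times E_n)$ have moments of all orders.
\end{definition}

For $f=(h,g)$, where $h\in\R^d$ and $g$ is a bounded Borel function vanishing outside some $E_n$, we put
\[
X^f:=h^\top M+g*(\mu-\nu).
\]
The family of all $X^f$ is denoted by $\X$. It generates $(\F_t)$, and
\[
\br{X^f,X^{f'}}=h^\top\br M h'+(gg')*\nu,\qquad [X^f,X^{f'}]-\br{X^f,X^{f'}}=X^{(0,gg')}.
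\]
So $\X$ is compensated-covariation stable, and its predictable covariations are in general random.

Let $X^1,\dots,X^n\in\X$ and let $F_1,\dots,F_n$ be bounded Borel functions on $[0,T]$, called kernels. The \emph{iterated integral} $J_n$ of order $n$ is defined by
\[
J_0:=1,\qquad J_k(t):=\int_0^tJ_{k-1}(u-)F_k(u)\,\dd X^k_u,\quad k=1,\dots,n .
\]
By the Burkholder--Davis--Gundy and H\"older inequalities, $J_n$ is a martingale whose supremum has moments of all orders. We write $\J(s,t)$ for the linear hull of $1$ and of the variables $J_n(T)$ whose kernels all vanish outside $(s,t]$, and we put $\J:=\J(0,T)$. Concatenating the kernels shows that
\begin{equation}\label{eq:concat}
J\in\J(s,t),\quad J'\in\J(t,u)\quad\Longrightarrow\quad JJ'\in\J(s,u).
\end{equation}

\begin{definition}
The model has the \emph{CRP} if $\J$ is dense in $L^2(\F_T)$. It has the \emph{PRP} if every centred element of $L^2(\F_T)$ is the terminal value of a martingale in the stable subspace generated by $\X$. The same terms are used for other families of martingales starting at zero.
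\end{definition}

The CRP implies the PRP, and the PRP implies that $\F_0$ is trivial. For deterministic covariations and trivial $\F_0$, our CRP is that of \cite[Definition 3.6]{DE16}.

\section{Iterated Integrals and Signed Poisson Kernels}\label{sec:pos}
In this section $\br M$ is deterministic. We fix a deterministic measure $m$ on $(0,T]\times E$ which is finite on each $(0,T]\times E_n$ and charges no set $\{t\}\times E$. We put
\[
A_{s,t}:=\big\|(\nu-m)|_{(s,t]\times E}\big\|\in[0,\infty].
\]
The idea is to write stochastic exponentials of the model as images of ordinary exponentials under an operator which adds points with the signed intensity $m-\nu$, and then to invert this operator.

Only the law of $(M,\mu)$ matters, so we work on the canonical space $\Omega$ of pairs $\om=(w,\gamma)$. Here $w$ is a continuous path starting at zero and $\gamma$ is a counting measure which is finite on each $(0,T]\times E_n$. Simultaneous points are allowed; they form a null set. Theorem II.1.8 of \cite{JS03} does not require a complete filtration, so we may choose $\nu$ predictable with respect to $(\F^0_{t+})$. The value of such a predictable process at time $u>0$ is $\F^0_{u-}$-measurable. Hence, for \emph{all} $\om,\om'\in\Omega$,
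\begin{equation}\label{eq:NA}
\om=\om'\text{ on }[0,u)\quad\Longrightarrow\quad\nu(\om)=\nu(\om')\text{ on }(0,u]\times E .
\end{equation}
The total variation is a supremum over finite disjoint families from a countable generating ring. Therefore $A_{s,u}(\om)$ is jointly measurable in $(\om,u)$ and $\F^0_u$-measurable in $\om$.

We fix $s<t$. Let $\B$ be the Banach space of bounded complex $\F^0_t$-measurable functions on $\Omega$ with the supremum norm. Its elements are functions, not equivalence classes. For $z\in(s,t]\times E$ we write $\om+z:=(w,\gamma+\delta_z)$. For a finite signed measure $r$ on $(s,t]\times E$ and $\Phi\in\B$ we define
\[
\Pi_r\Phi(\om):=\e^{-r(1)}\sum_{n\ge0}\frac1{n!}\int\Phi(\om+z_1+\dots+z_n)\,r(\dd z_1)\cdots r(\dd z_n).
\]
If $r\ge0$, this is the familiar superposition of a Poisson configuration with intensity $r$. Estimating the series, and using the binomial formula, we get
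\begin{equation}\label{eq:Pi}
|\Pi_r\Phi-\Phi|\le(\e^{2\|r\|}-1)\|\Phi\|_\infty,\qquad\Pi_{r+r'}=\Pi_{r'}\Pi_r .
\end{equation}
If $\rho(\om)$ is a signed measure depending measurably on $\om$, we put
\[
\Pi[\rho]\Phi(\om):=(\Pi_{\rho(\om)}\Phi)(\om).
\]
The second relation in \eqref{eq:Pi} is in general false for these operators, because adding points changes $\rho$.

From now on $\rho$ is the restriction of $m-\nu$ to $(s,t]\times E$. We fix $q\ge1$ and suppose that
\begin{equation}\label{eq:expmom}
\E\big[\exp(3^{6q}A_{s,t})\big]<\infty .
\end{equation}
Let $\V$ be the closure in complex $L^q(\Pb)$ of the linear hull of the products $HJ$, where $H$ is bounded and $\F^0_s$-measurable and $J\in\J(s,t)$.

\begin{lemma}\label{lem:range}
$\Pi[\rho]\Phi\in\V$ for every $\Phi\in\B$.
\end{lemma}
\begin{proof}
Let $h(u)\in\R^d$ and $g(u,x)\in[-1,0]$ be Borel functions which are piecewise constant in $u$ and vanish for $u\notin(s,t]$. Suppose that $g$ vanishes for $x$ outside some $E_n$. Put
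\[
\Phi_{h,g}(w,\gamma):=\exp\Big(i\int h^\top\dd w\Big)\prod_{z\in\gamma}(1+g(z)),\qquad
Y:=i\,h^\top\!\cdot M+g*(\mu-\nu).
\]
The variable $h^\top\!\cdot M_t$ is centred Gaussian. Denote its variance by $v$. For $\lambda\in\mathbb C$ the stochastic exponential of $\lambda Y$ is
\[
\Ex(\lambda Y)_t=\exp\Big(i\lambda\,h^\top\!\cdot M_t+\tfrac12\lambda^2v-\lambda\,\nu(g)\Big)\prod_{z\in\mu}(1+\lambda g(z)).
\]
Since $\Pi_r\Phi_{h,g}=\e^{r(g)}\Phi_{h,g}$, we obtain the basic identity
\begin{equation}\label{eq:basic}
\Ex(Y)_t=\e^{v/2-m(g)}\;\Pi[\rho]\Phi_{h,g}\qquad\text{a.s.}
\end{equation}

The process $\Ex(\lambda Y)$ is entire in $\lambda$. Let $Y^{(k)}$ be its Taylor coefficients. Cauchy's formula and the stochastic Fubini theorem, applied to $\Ex(\lambda Y)=1+\lambda\Ex(\lambda Y)_-\cdot Y$, give $Y^{(0)}=1$ and $Y^{(k)}=Y^{(k-1)}_-\cdot Y$. Hence $Y^{(k)}_t$ is a complex linear combination of iterated integrals of order $k$ from $\J(s,t)$.

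Let $N$ and $\Lambda$ be the masses of $(s,t]\times E_n$ under $\mu$ and $\nu$. Cauchy's estimate on $|\lambda|=2$ yields
\[
|Y^{(k)}_t|\le2^{-k}\,\Gamma,\qquad\Gamma:=\exp\big(2|h^\top\!\cdot M_t|+2v\big)\;3^N\,\e^{2\Lambda}.
\]
For $b>0$, the variable $(1+b)^N\e^{-b\Lambda}$ is the terminal value of a positive local martingale starting at $1$. By the Cauchy--Schwarz inequality, $\E[(1+b)^{N/2}]\le\E[\e^{b\Lambda}]^{1/2}$. We take $1+b=3^{6q}$ and note that $\Lambda\le m((s,t]\times E_n)+A_{s,t}$. By \eqref{eq:expmom}, the three factors of $\Gamma$ are in $L^{3q}$, so $\Gamma\in L^q$. Consequently $\Ex(Y)_t=\sum_kY^{(k)}_t$ in $L^q$.

Adding points after time $s$ does not change a bounded $\F^0_s$-measurable function $H$. So \eqref{eq:basic} shows that $\Pi[\rho](H\Phi_{h,g})\in\V$. The functions $H\Phi_{h,g}$ form a class which contains $1$, is stable under multiplication and conjugation, and generates $\F^0_t$. Moreover, the linear space $\{\Phi\in\B:\Pi[\rho]\Phi\in\V\}$ is closed under bounded pointwise convergence, because $|\Pi[\rho]\Phi|\le\e^{2A_{s,t}}\|\Phi\|_\infty$. The monotone class theorem completes the proof.
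\end{proof}

To invert $\Pi[\rho]$ we cut $\rho$ into pieces of small mass. Let $\Omega_0$ be the set on which $u\mapsto A_{s,u}$ is finite and continuous on $[s,t]$. It has probability one. For $j\ge0$ and every $\om\in\Omega$, let $\rho_j(\om)$ be the restriction of $m-\nu(\om)$ to
\[
\{u\in(s,t]:\ j/4<A_{s,u}(\om)\le(j+1)/4\}\times E .
\]
This is a finite signed measure. If its norm exceeds $1/4$, which does not happen on $\Omega_0$, we replace it by zero. For $\om\in\Omega_0$ let $\rho^j(\om)$ be the restriction of $\rho(\om)$ to the times $u$ with $A_{s,u}(\om)>j/4$. On $\Omega_0$ we have
\begin{equation}\label{eq:slices}
\rho^0=\rho,\qquad\rho^j=\rho_j+\rho^{j+1},\qquad\|\rho^j\|=(A_{s,t}-j/4)^+ .
\end{equation}

\begin{lemma}\label{lem:factor}
\textnormal{(i)} $\Pi[\rho_j]$ is a bijection of $\B$, and its inverse has norm at most $3$.

\textnormal{(ii)} For every $\Phi\in\B$ we have $\Pi[\rho^j]\Phi=\Pi[\rho^{j+1}]\big(\Pi[\rho_j]\Phi\big)$ on $\Omega_0$.
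\end{lemma}
\begin{proof}
The kernel $\rho_j$ is $\F^0_t$-measurable, so $\Pi[\rho_j]$ maps $\B$ into itself. By \eqref{eq:Pi}, its distance from the identity is at most $\e^{1/2}-1<2/3$. The Neumann series gives (i).

For (ii), fix $\om\in\Omega_0$. By \eqref{eq:Pi} and \eqref{eq:slices},
\[
\Pi[\rho^j]\Phi(\om)=\Pi_{\rho^{j+1}(\om)}\big(\Pi_{\rho_j(\om)}\Phi\big)(\om).
\]
It therefore suffices to show that $\rho_j(\om')=\rho_j(\om)$ whenever $\om'$ is obtained from $\om$ by adding finitely many points at times where $A_{s,\cdot}(\om)>(j+1)/4$. Let $u$ be the earliest of these times. By \eqref{eq:NA}, the measures $\nu(\om)$ and $\nu(\om')$ agree up to and including time $u$. Hence so do the functions $A_{s,\cdot}(\om)$ and $A_{s,\cdot}(\om')$. Both are increasing, so both exceed $(j+1)/4$ on $[u,t]$. Thus $\rho_j(\om)$ and $\rho_j(\om')$ are restrictions of the same measure to the same set.
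\end{proof}

\begin{proposition}\label{prop:slice}
Under \eqref{eq:expmom}, the space $\V$ contains $\B$.
\end{proposition}
\begin{proof}
Let $\Phi\in\B$ and $\Psi_j:=\Pi[\rho_0]^{-1}\cdots\Pi[\rho_{j-1}]^{-1}\Phi\in\B$. By Lemma \ref{lem:factor},
\begin{equation}\label{eq:inverse}
\Pi[\rho]\Psi_j=\Pi[\rho^j]\Phi\qquad\text{on }\Omega_0 .
\end{equation}
The left-hand side belongs to $\V$ by Lemma \ref{lem:range}. The right-hand side equals $\Phi$ on $\{A_{s,t}\le j/4\}$ and is bounded by $\e^{2A_{s,t}}\|\Phi\|_\infty$. So it converges to $\Phi$ in $L^q$ as $j\to\infty$.
\end{proof}

\begin{assumption}\label{ass}
$\br M$ is deterministic, and $m$ can be chosen so that for every $\lambda>0$ there is a partition $0=t_0<\dots<t_k=T$ with $\E[\exp(\lambda A_{t_{i-1},t_i})]<\infty$ for all $i$.
\end{assumption}

The integrability condition holds if $A_{0,T}$ is bounded. By Jensen's inequality it also holds if $A_{s,t}=\int_s^t\alpha_u\,\dd u$ and $\sup_u\E[\exp(\ep\alpha_u)]<\infty$ for some $\ep>0$.

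\begin{theorem}\label{thm:suff}
Under Assumption \ref{ass}, $\J$ is dense in $L^p(\F_T)$ for every $p\in[1,\infty)$. In particular, the model has the CRP.
\end{theorem}
\begin{proof}
Take $q=2p$ and a partition for $\lambda=3^{6q}$. Let $\overline\J$ be the closure of $\J$ in $L^p$. We show by induction on $i$ that $\Phi J'\in\overline\J$ for every bounded real $\F^0_{t_i}$-measurable $\Phi$ and every $J'\in\J(t_i,T)$. For $i=k$ this is the assertion.

The case $i=0$ is clear, since $\F^0_0$ is trivial. Let $i\ge1$. By Proposition \ref{prop:slice}, after taking real parts, $\Phi$ is a limit in $L^{2p}$ of finite sums of products $HJ$. Here $H$ is bounded and $\F^0_{t_{i-1}}$-measurable, and $J\in\J(t_{i-1},t_i)$. By \eqref{eq:concat} and the induction hypothesis, $HJJ'\in\overline\J$. Since $J'\in L^{2p}$, we may pass to the limit in $L^p$.
\end{proof}

For $\nu=m$ this is It\^o's theorem. The next result shows that a chaos \emph{expansion} can survive the loss of orthogonality.

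\begin{corollary}\label{cor:exp}
Suppose that $\br M$ is deterministic and that a.s.\ $\nu\le m$ and $A_{0,T}\le j/4$ for some integer $j$. Then every bounded $\F_T$-measurable $\xi$ has an expansion $\xi=\sum_{n\ge0}\xi_n$, convergent in $L^2$, in which $\xi_n$ lies in the closed linear hull of the iterated integrals of order $n$ and
\[
\sum_n\|\xi_n\|_2^2\le9^j\,\|\xi\|_\infty^2 .
\]
\end{corollary}
\begin{proof}
Take $s=0$ and $t=T$. By \eqref{eq:inverse}, $\xi=\Pi[\rho]\Psi$ a.s.\ for a function $\Psi\in\B$ with $\|\Psi\|_\infty\le3^j\|\xi\|_\infty$. Let $\Qb$ be the law of a Gaussian martingale with covariation $\br M$ and an independent Poisson measure with intensity $m$.

By \eqref{eq:basic}, $\Pi[\rho]$ maps each exponential $\Ex(Y)_T$ formed under $\Qb$ to the corresponding exponential formed under $\Pb$. Both have mean one. By the monotone class theorem, $\E[\Pi[\rho]\Phi]=\E_\Qb[\Phi]$ for all $\Phi\in\B$. Since $\rho\ge0$, the operator $\Pi[\rho]$ is a Markov kernel, and so it extends to a contraction from $L^2(\Qb)$ to $L^2(\Pb)$.

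Replace $Y$ by $\lambda Y$, $\lambda\in[0,1]$, and compare Taylor coefficients. This shows that the contraction maps $Y_T^{(n)}$ formed under $\Qb$ to $Y^{(n)}_T$ formed under $\Pb$. Under $\Qb$ the exponentials are total and different orders are orthogonal, so the variables $Y^{(n)}_T$ are total in the $n$-th It\^o chaos. It remains to apply the contraction to the It\^o expansion of $\Psi$.
\end{proof}

\section{The Chaotic Representation Property for Random Characteristics}\label{sec:main}
A \emph{characteristic} is a pair $\theta=(c,\kappa)$, where $c$ is a symmetric nonnegative definite $d\times d$ matrix and $\kappa$ is a measure on $E$ which is finite on each $E_n$. A \emph{L\'evy pair} with characteristic $\theta$ consists of a Brownian motion with covariance $c$ and an independent Poisson measure with intensity $\dd t\otimes\kappa$.

\begin{definition}
A non-empty set $\K$ of characteristics is \emph{bounded} if $\operatorname{tr}c$ and, for each $n$, $\kappa(E_n)$ are bounded on $\K$. A model is a \emph{$\K$-model} if
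\[
\dd\br M_t=c_t\,\dd t,\qquad\nu(\dd t,\dd x)=\kappa_t(\dd x)\,\dd t
\]
for a predictable process $(c_t,\kappa_t)$ with values in $\K$.
\end{definition}

Throughout this section $\K$ is bounded. We consider the condition
\begin{equation}\tag{TV}\label{TV}
c=c'\ \text{ for all }(c,\kappa),(c',\kappa')\in\K,\qquad\text{and}\qquad\sup_{(c,\kappa),(c',\kappa')\in\K}\|\kappa-\kappa'\|<\infty .
\end{equation}
By a \emph{simple product} we mean a random variable
\[
\prod_{i=1}^n\big(X^{f_i}_{v_i}-X^{f_i}_{u_i}\big),\qquad0<u_1<v_1\le u_2<v_2\le\dots\le u_n<v_n,\quad n\ge0 .
\]

\begin{lemma}\label{lem:simple}
In a $\K$-model, $\J$ is contained in the closed linear hull in $L^2$ of the simple products.
\end{lemma}
\begin{proof}
Let $\mathscr P_t$ be the closed linear hull of the simple products with $v_n\le t$. We show by induction on $n$ that $J_n(t)\in\mathscr P_t$ for all $t$. Each $X\in\X$ satisfies $\dd\br X\le C\,\dd t$ for some constant $C$. Hence multiplication by $X_v-X_u$ maps $\mathscr P_u$ continuously into $\mathscr P_v$ for $0<u<v$. The process $J_{n-1}$ is continuous in $L^2$. So the integrand $J_{n-1}(u-)F_n(u)$ is a limit in $L^2(\Pb\otimes\dd u)$ of processes $\sum_ib_iJ_{n-1}(u_i)1_{(u_i,u_{i+1}]}$ with real $b_i$ and $0<u_i\le t$. Their integrals belong to $\mathscr P_t$ and converge to $J_n(t)$.
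\end{proof}

The next lemma says that, if \eqref{TV} fails, a sign can be transmitted through the choice of the characteristic, in an arbitrarily short time and in a way which simple products do not detect.

\begin{lemma}\label{lem:signal}
Suppose that \eqref{TV} fails, and let $\delta>0$ and $\ep\in(0,1)$. Then there exist $\theta^+,\theta^-\in\K$, L\'evy pairs $L^+,L^-$ on $[0,\delta]$ with these characteristics, a random sign $\eta$ on the same probability space, and measurable $\{-1,1\}$-valued path functionals $R,Z$, such that:

\textnormal{(a)} $\Pb\big(R(L^\sigma)\ne\sigma\eta\big)\le\ep$ for $\sigma=\pm1$;

\textnormal{(b)} for each choice of the $f_i,u_i,v_i$, the simple product $P^\sigma$ formed from $L^\sigma$ is such that $\E[\eta P^\sigma]$ does not depend on $\sigma$;

\textnormal{(c)} $\Pb\big(Z(L^+)=1\big)=1/2$.
\end{lemma}
\begin{proof}
\emph{Case 1: there are $\theta^\pm\in\K$ with $c^+\ne c^-$.} We label them so that $c^+\neq0$, and take $\eta=1$. Let $R=1$ if the quadratic variation of the continuous component along dyadic partitions equals $\delta c^+$, and $R=-1$ otherwise. Then (a) holds. A non-empty simple product has mean zero, which gives (b). For $Z$ we take the sign of a non-degenerate coordinate of the Brownian motion at time $\delta$.

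\emph{Case 2: the supremum in \eqref{TV} is infinite.} By the Hahn decomposition there are $\theta^\pm\in\K$ and a Borel subset $B$ of some $E_n$ such that
\begin{equation}\label{eq:D}
\kappa^+\ge\kappa^-\text{ on }B,\qquad D:=\delta\,(\kappa^+-\kappa^-)(B)\ge\ep^{-2}.
\end{equation}
Let $N$ and $N'$ be independent Poisson measures on $(0,\delta]\times B$ with intensities $\dd t\otimes\kappa^-$ and $\dd t\otimes(\kappa^+-\kappa^-)$. We let the points of $L^-$ in $B$ be those of $N$, and the points of $L^+$ in $B$ be those of $N+N'$. The other components of $L^\pm$ are chosen independent of $(N,N')$. Denote the total masses of $N$ and $N'$ by $k$ and $k'$. Thus $k'$ is Poisson with mean $D$.

For $u\in[0,1)$ consider the square wave $\chi_u(x):=(-1)^{\lfloor u+x/D\rfloor}$. We have $\chi_u(x+D)=-\chi_u(x)$, and the set of $u$ with $\chi_u(x)\ne\chi_u(x')$ has measure at most $|x-x'|/D$. Therefore
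\[
\int_0^1\Pb\big(\chi_u(k+k')\ne-\chi_u(k)\big)\,\dd u\le\frac{\E|k'-D|}{D}\le D^{-1/2}\le\ep .
\]
Fix $u$ for which the integrand is at most $\ep$. Put $\eta:=-\chi_u(k)$, and let $R$ be the value of $\chi_u$ at the number of points with mark in $B$. Then (a) holds.

Each factor of $P^\sigma$ is the sum of a compensated integral with respect to $N$, which does not depend on $\sigma$, and a remainder. The remainders belong to disjoint time intervals, so they are centred, mutually independent and independent of $N$. Hence $\E[P^\sigma\mid N]$ does not depend on $\sigma$. Since $\eta$ is a function of $N$, (b) follows.

Finally, $\delta\kappa^+(B)\ge1$, so there is $t_0<\delta$ such that $L^+$ has no point in $(0,t_0]\times B$ with probability exactly $1/2$. This event defines $Z$.
\end{proof}

We now chain these transmissions along times decreasing to zero. The idea of such a chain comes from Tsirelson's equation \cite{Ts75}.

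\begin{proposition}\label{prop:counter}
Suppose that \eqref{TV} fails, and let $\ep\in(0,1)$. Then there are a $\K$-model with the PRP and an $\F_T$-measurable sign $S_0$ such that $\E|S_0-J|\ge1-\ep$ for all $J\in\J$.
\end{proposition}
\begin{proof}
\emph{Step 1: construction.} For $k\ge0$ let $t_k:=2^{-k}T$. The block $I_k:=(t_{k+1},t_k]$ consists of two halves of length $\delta_k:=t_k/4$. We apply Lemma \ref{lem:signal} with $\delta_k$ and $\ep_k:=2^{-k-2}\ep$, and attach the index $k$ to the resulting objects. Take the following random elements, all mutually independent:
\begin{itemize}
\item the triples $(L_k^+,L_k^-,\eta_k)$;
\item fair signs $S_k$;
\item paths $V_k^+$ and $V_k^-$ having the law of $L^+_k$ conditioned on $Z_k=1$ and on $Z_k=-1$, respectively.
\end{itemize}
Let $\G_k$ be the $\sigma$-field generated by all these elements with index at least $k$. Put
\[
L_k:=L_k^{S_{k+1}},\qquad\zeta_k:=S_k\,R_k(L_k),\qquad V_k:=V_k^{\zeta_k}.
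\]
The sign $\zeta_k$ is fair and independent of $\G_{k+1}$, $(L_k^\pm,\eta_k)$ and $V_k^\pm$ jointly. By (c), $V_k$ is therefore a L\'evy pair with characteristic $\theta_k^+$, independent of $\G_{k+1}\vee\sigma(L^\pm_k,\eta_k)$. Also $Z_k(V_k)=\zeta_k$ a.s.

We let $(M,\mu)$ have the increments of $L_k$ on the first half of $I_k$ and those of $V_k$ on the second half. Since $\K$ is bounded, $\mu$ is finite on each $(0,T]\times E_n$. By Doob's inequality the Brownian increments add up to a continuous process $M$ with $M_0=0$.

We have $\F^0_{t_k}\subseteq\G_k$, and $S_k=R_k(L_k)Z_k(V_k)$ is a.s.\ a function of the increments on $I_k$. So on each half-block, given the past, the increments form a L\'evy pair whose characteristic is known at the beginning of the half-block. It is $\theta_k^{S_{k+1}}$ on the first half of $I_k$ and $\theta_k^+$ on the second. Thus $(M,\mu)$ is a $\K$-model.

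\emph{Step 2: the PRP.} The increments after time $t_k$ are functions of $S_k$ and of the elements with index less than $k$. They are therefore independent of $\G_{k+1}$, and hence of $\F_0$. Letting $k\to\infty$, we see that $\F_0$ is trivial.

Let $(a,b]$ be a half-block. We apply Theorem \ref{thm:suff} to each of the at most two L\'evy pairs which can occur there. It follows that the products $HJ$, with $H$ bounded and $\F^0_a$-measurable and $J\in\J(a,b)$, are total in $L^2(\F^0_b)$. For each of them, $HJ-\E[HJ\mid\F^0_a]$ is a sum of stochastic integrals with respect to elements of $\X$. Summing over half-blocks, we find that for every $\xi\in L^2(\F_T)$ the variable $\xi-\E[\xi\mid\F^0_{t_k}]$ is a terminal value in the stable subspace generated by $\X$. It converges to $\xi-\E[\xi]$ as $k\to\infty$. This proves the PRP.

\emph{Step 3: a sign orthogonal to $\J$.} Put
\[
G_j:=S_j\prod_{k<j}\eta_k\zeta_k,\qquad j\ge0 .
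\]
Then $G_0=S_0$ and $G_jG_{j+1}=S_{j+1}\eta_jR_j(L_j)$. By (a), $\Pb(G_{j+1}\ne G_j)\le\ep_j$. Hence $G_j$ converges a.s.\ to a sign $G$ with $\Pb(G\ne S_0)\le\ep/2$, so that $\E[GS_0]\ge1-\ep$.

We claim that $\E[GP]=0$ for every simple product $P$. By linearity we may assume that each of its intervals lies in a half-block. For large $j$ we can then write $P=\prod_{k<j}P_k'P_k''$, where $P_k'$ and $P''_k$ collect the factors from the two halves of $I_k$. By Step 1,
\[
\E\big[\eta_k\zeta_kP_k'P_k''\mid\G_{k+1}\big]=\E[\eta_kP_k'\mid\G_{k+1}]\;\E[\zeta_kP_k''].
\]
By (b), the right-hand side does not depend on $S_{k+1}$. So it is a constant $b_k$. Conditioning successively on $\G_1,\dots,\G_j$, we obtain
\[
\E[G_jP]=b_0\cdots b_{j-1}\,\E[S_j]=0 .
\]
The claim follows as $j\to\infty$. By Lemma \ref{lem:simple}, $\E[GJ]=0$ for all $J\in\J$. Therefore $\E|S_0-J|\ge\E[G(S_0-J)]\ge1-\ep$.
\end{proof}

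We can now state the main result.

\begin{theorem}\label{thm:main}
For a bounded set $\K$ of characteristics, the following statements are equivalent:

\textnormal{(i)} every $\K$-model has the CRP;

\textnormal{(ii)} every $\K$-model with the PRP has the CRP;

\textnormal{(iii)} $\K$ satisfies \eqref{TV}.

\noindent If they hold, then in every $\K$-model $\J$ is dense in $L^p(\F_T)$ for all $p\in[1,\infty)$. If they do not, there is a $\K$-model with the PRP in which $\J$ is not even dense in $L^1(\F_T)$.
\end{theorem}
\begin{proof}
Assume (iii). Choose $(c,\kappa)\in\K$ and put $m:=\dd t\otimes\kappa$. In every $\K$-model, $\br M_t=ct$ and $A_{0,T}$ is bounded. Theorem \ref{thm:suff} gives (i) and the density in $L^p$. Clearly (i) implies (ii). If (iii) fails, Proposition \ref{prop:counter} gives the last assertion, and so (ii) fails.
\end{proof}

\section{The CRP for Diffusions}\label{sec:diff}
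By Theorem \ref{thm:main}, a continuous martingale can have the PRP without the CRP even if its volatility takes only two arbitrarily close values. The volatility in that example is an irregular functional of the past. We now show, by a different argument, that the CRP also fails for diffusions with regular coefficients. In this section $C$ denotes constants which may change from line to line, and $\ell(y):=\log(\e+|y|^2)$.

\begin{lemma}\label{lem:tail}
Let $\Phi=\Phi_0+N+\int_0^\cdot b_u\,\dd u$ be nonnegative, where $\Phi_0$ is a constant and $N$ is a continuous local martingale. Suppose that $b\le C$ and $\dd\br N\le C\Phi\,\dd t$. Then $\E[\exp(\ep\sup_{t\le T}\Phi_t)]<\infty$ for some $\ep>0$.
\end{lemma}
\begin{proof}
Let $\lambda(t):=(1+Ct)^{-1}$, so that $\lambda'=-C\lambda^2$. By It\^o's formula, $\exp(\lambda(t)\Phi_t-Ct)$ is a positive local supermartingale. The maximal inequality gives $\Pb(\sup_{t\le T}\Phi_t\ge x)\le\exp(\Phi_0+CT-\lambda(T)x)$.
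\end{proof}

The next lemma is the classical construction of null solutions of the heat equation, due to Tychonoff \cite{Ty35} and T\"acklind \cite{Ta36}.

\begin{lemma}\label{lem:null}
For every $r>1$ there is a smooth function $U(y,s)$ on $\R^2$, entire in $y$, such that:

\textnormal{(i)} $\partial_sU+\frac12\partial_y^2U=0$ and $U(\cdot,0)=0$;

\textnormal{(ii)} $U(0,\cdot)$ does not vanish identically on any interval $[0,\ep]$;

\textnormal{(iii)} $|\partial_y^nU(y,s)|\le C_n\exp\big(C(1+y^2)\ell(y)^r\big)$ for all $n\ge0$ and all real $y,s$.
\end{lemma}
\begin{proof}
The numbers $l_j:=(j+1)^{-1}\log^{-r}(\e+j)$, $j\ge0$, are decreasing and summable. Let $\varphi$ be the density of $\sum_jl_j\xi_j$, where the $\xi_j$ are independent and uniform on $[0,1]$. It vanishes on $(-\infty,0]$ and has positive integral over each $[0,\ep]$. By \cite[Theorem 1.3.5]{H90}, $\varphi$ is smooth and
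\[
|\varphi^{(k)}|\le\frac{2^k}{l_0\cdots l_k}\le C^{k+1}\,k!\,\log^{rk}(\e+k).
\]
Put $U(y,s):=\sum_{k\ge0}(-2)^k\varphi^{(k)}(s)\,y^{2k}/(2k)!$. This series and its derivatives converge locally uniformly, which gives (i) and (ii). Since $(2k)!\ge(k!)^2$, for complex $y$ we have
\[
|U(y,s)|\le C\sum_k\frac{\big(C|y|^2\log^r(\e+k)\big)^k}{k!}.
\]
The terms with $k\le(\e+|y|^2)^2$ contribute at most $C\exp(C|y|^2\ell(y)^r)$. In the other terms $|y|^2\le\sqrt k$, so their sum is bounded by a constant. Cauchy's estimate on circles of radius one yields (iii).
\end{proof}

\begin{theorem}\label{thm:diff}
Let $a\in C^1(\R)$ and suppose that, for some $p>1$ and $C>0$,
\[
C^{-1}\ell(x)^p\le a(x)\le C(1+|x|),\qquad|a'(x)|\le Ca(x),\qquad x\in\R .
\]
Let $W$ be a Brownian motion and let $X$ solve $\dd X=\sqrt{a(X)}\,\dd W$ with $X_0=x_0$. Then $\sup_{t\le T}|X_t|$ has a finite exponential moment and $X-x_0$ has the PRP. However, for every $x_0\in\R$ and every $T>0$, it does not have the CRP.
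\end{theorem}
\begin{proof}
The function $\sqrt a$ is positive, locally Lipschitz and of at most linear growth. So $X$ and $W$ generate the same filtration, and the PRP holds. Lemma \ref{lem:tail}, applied to $(1+X^2)^{1/2}$, gives the exponential moment.

We introduce the martingale
\[
Y:=\int_0^\cdot\frac{\dd X_u}{a(X_u)},\qquad\text{for which}\qquad\br{X,Y}_t=t,\quad\br Y_t=\int_0^t\frac{\dd u}{a(X_u)}.
\]
Its role is analogous to that of the Cauchy dual of an operator in \cite{S01}. By It\^o's formula,
\[
Y_t=\int_{x_0}^{X_t}\frac{\dd x}{a(x)}+\frac12\int_0^t\frac{a'(X_u)}{a(X_u)}\,\dd u .
\]
Thus $|Y_t|\le C(1+|X_t|)$ on $[0,T]$, and consequently $\dd\br Y\le C\ell(Y)^{-p}\,\dd t$. The function $\psi(y):=(1+y^2)\ell(y)^p$ satisfies $|\psi''|\le C\ell^p$ and $(\psi')^2\le C\psi\,\ell^p$. By Lemma \ref{lem:tail}, $\sup_{t\le T}\psi(Y_t)$ has a finite exponential moment.

Choose $r\in(1,p)$, take $U$ from Lemma \ref{lem:null}, and put
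\[
N^n_t:=\partial_y^nU\big(Y_t,\br Y_t\big),\qquad n\ge0 .
\]
Since $r<p$, property (iii) shows that $\sup_{t\le T}|N^n_t|$ has moments of all orders. By (i) and It\^o's formula, $N^n$ is a martingale with $N_0^n=0$ and $\dd N^n=N^{n+1}\dd Y$. In particular $\E[N_t^n]=0$. For an iterated integral $J_k$ of $X$ of order $k\ge1$, the relation $\br{X,Y}_t=t$ gives
\[
\E[N^n_tJ_k(t)]=\int_0^tF_k(u)\,\E\big[N^{n+1}_uJ_{k-1}(u)\big]\,\dd u .
\]
By induction on $k$, these expectations vanish for all $n$ and $t$. So $N^0_T$ is orthogonal to $\J$.

It remains to show that $N^0_T\ne0$. Otherwise the martingale $N^0$ vanishes. Since $\br Y$ is strictly increasing and the $N^n$ are continuous, it follows by induction that all $N^n$ vanish. Then a.s., for every $t\le T$, the entire function $U(\cdot,\br Y_t)$ has all its derivatives equal to zero at $Y_t$. So $U(0,\cdot)$ vanishes on $[0,\br Y_T]$, which contradicts (ii).
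\end{proof}

By integration by parts, all iterated It\^o integrals of the pair $(t,X_t)$ over $[0,T]$ belong to $\J$. In the complete local volatility models of Theorem \ref{thm:diff}, there are therefore square integrable claims which cannot be approximated in $L^2$ by linear functionals of the time-extended It\^o signature of $X$.

\section{Applications}\label{sec:appl}
\paragraph{Point Processes with Feedback.}
Consider a model with deterministic $\br M$ in which $E$ is the disjoint union of Borel sets $E'$ and $E''$. Suppose that $\nu$ is deterministic on $E'$, and that the process $N$ counting the points in $E''$ has an intensity bounded by $\alpha+\beta N_{t-}$, with constants $\alpha,\beta\ge0$.

\begin{corollary}
Every such model has the CRP.
\end{corollary}
\begin{proof}
Let $u$ solve $u'=-\beta(\e^u-1)$ with $u(0)=1$, so that $0<u\le1$. Then $\exp(u(t)N_t-\alpha(\e-1)t)$ is a positive local supermartingale. Hence $N_T$ has a finite exponential moment. Assumption \ref{ass} holds with $m$ equal to the restriction of $\nu$ to the marks in $E'$.
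\end{proof}

This covers Markov jump processes with bounded rates, birth and death processes with linear rates, and marked Hawkes processes with a bounded kernel and a rate function of at most linear growth. Any of them may be combined with a L\'evy process which feeds into the intensity, as long as the bound holds. The intensity may vanish on random sets, and the law of the marks need not have a density with respect to a fixed measure.

\paragraph{Tempered Stable Processes and Random Clocks.}
Let $E=(0,\infty)$, $E_n=(1/n,\infty)$, $d=0$ and $0\le\alpha<2$. Let $\K$ consist of the measures $\e^{-\lambda x}x^{-1-\alpha}\dd x$ with $\lambda\in[\lambda_1,\lambda_2]$, where $0<\lambda_1<\lambda_2$. Its diameter in total variation is
\[
\int_0^\infty(\e^{-\lambda_1x}-\e^{-\lambda_2x})\,x^{-1-\alpha}\,\dd x .
\]
By Theorem \ref{thm:main}, the CRP holds for every predictable choice of the tempering parameter if and only if $\alpha<1$. In contrast, the corresponding Poisson laws are mutually equivalent for all $\alpha<2$.

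Running a L\'evy pair with characteristic $(c,\kappa)$ at a random speed corresponds to the set $\K=\{(vc,v\kappa):v\in[v_1,v_2]\}$, where $0<v_1<v_2$. Here the CRP is guaranteed if and only if $c=0$ and $\kappa$ is finite.

\paragraph{Changes of Measure.}
Let $d=0$, and let $\Pb$ be the law of a Poisson measure with intensity $\dd t\otimes\kappa$. Call a law $\Qb\sim\Pb$ \emph{moderate} if its compensator has a bounded density with respect to $\dd t\otimes\kappa$. Under $\Qb$, iterated integrals are formed with this compensator.

\begin{corollary}
All moderate laws have the CRP if and only if $\kappa$ is finite.
\end{corollary}
\begin{proof}
If $\kappa$ is finite, Theorem \ref{thm:suff} applies with $m=0$. Let $\kappa$ be infinite. In the proof of Proposition \ref{prop:counter} we may use any pairs satisfying \eqref{eq:D}. We take $\kappa_k^-=\kappa$ and $\kappa^+_k=(1+u_k1_{B_k})\kappa$, where $B_k=E_{n_k}$ and $u_k$ is defined by $\delta_ku_k\kappa(B_k)=\ep_k^{-2}$. We choose $n_k$ so large that $u_k\ep_k^{-2}\le2^{-k}$. The resulting law $\Qb$ does not have the CRP. Its compensator is $(1+\psi)\,\dd t\otimes\kappa$, where $\psi$ is a predictable functional of the path with $0\le\psi\le1$, and
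\[
\int\psi^2\,\dd t\,\dd\kappa\le\sum_k2\delta_ku_k^2\kappa(B_k)\le4 .
\]
So, under $\Pb$, the stochastic exponential of $\psi*(\mu-\dd t\otimes\kappa)$ is a strictly positive square integrable martingale. It defines a law $\Qb'\sim\Pb$ which, on each half-block and given the past, has the same conditional law as $\Qb$. In particular each $S_k$ is fair under $\Qb'$. Hence $\Qb'$ and $\Qb$ agree on the increments after $t_k$ for every $k$, and $\Qb'=\Qb$.
\end{proof}

\paragraph{Teugels Martingales.}
Our construction also bears on the deterministic case, where \cite{DE16} asks about the role of compensated-covariation stability.

\begin{corollary}
There is a compensated-covariation stable family of martingales with deterministic predictable covariations and moments of all orders which, in its own filtration, has the PRP but not the CRP.
\end{corollary}
\begin{proof}
An indeterminate Hamburger moment problem has a one-parameter family of so-called N-extremal solutions. Each of them has discrete support, the polynomials are dense in its $L^2$-space, and every real number is an atom of exactly one of them (see \cite[Chapters 2 and 3]{A65}). Let $\pi^+$ be the one which charges $0$, and let $\pi^-$ be any other. With $d=1$ and $E_n=E=\R\setminus\{0\}$, put
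\[
c^\pm:=\pi^\pm(\{0\}),\qquad\kappa^\pm(\dd x):=x^{-2}\,\pi^\pm(\dd x).
\]
The measures $\kappa^\pm$ are finite and have moments of all orders, and $c^+>0=c^-$. Take the model of Proposition \ref{prop:counter} for $\K=\{\theta^+,\theta^-\}$, built from Case 1 of Lemma \ref{lem:signal}. Consider its Teugels martingales
\[
Y^1:=M+x*(\mu-\nu),\qquad Y^n:=x^n*(\mu-\nu),\quad n\ge2 .
\]
They have moments of all orders. They generate $(\F_t)$, because the jumps and the quadratic variation of $Y^1$ determine $\mu$ and the current characteristic. Since $\pi^+$ and $\pi^-$ have the same moments,
\[
\br{Y^i,Y^j}_t=t\int x^{i+j-2}\,\pi^+(\dd x),\qquad[Y^i,Y^j]-\br{Y^i,Y^j}=Y^{i+j}.
\]

Fix a half-block and the event, known at its beginning, that the characteristic is $\theta^\pm$. There, the increments of $X^{(h,g)}$ are $L^2$-limits of those of linear combinations of the $Y^n$. Indeed, it suffices to approximate in $L^2(\pi^\pm)$ by polynomials the function equal to $h$ at $0$ and to $g(x)/x$ elsewhere. So the $Y^n$ generate the same stable subspace as $\X$, and they have the PRP.

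In Case 1, property (b) of Lemma \ref{lem:signal} holds for products of increments of the $Y^n$ as well. Lemma \ref{lem:simple} uses only a bound $\dd\br{Y^n}\le C\,\dd t$. Hence Step 3 of the proof of Proposition \ref{prop:counter} applies to the $Y^n$, and the CRP fails.
\end{proof}

\section*{Conclusions}
Deterministic predictable covariations are not needed for the CRP. They may be perturbed by any predictable mechanism of finite activity, subject to exponential integrability (Theorem \ref{thm:suff}). Theorem \ref{thm:main} shows that no larger bounded range of characteristics guarantees the CRP, even when the PRP is assumed in addition. Any freedom in the Gaussian covariance, or unbounded freedom in the jump intensity, allows a sign to be passed along infinitely many time scales without being seen by the iterated integrals.

Theorem \ref{thm:main} characterizes sets of characteristics and not individual models. A particular model may have the CRP although the range of its characteristics violates \eqref{TV}, for instance a L\'evy pair which switches its characteristic once at a fixed time. Theorem \ref{thm:diff} shows that neither the Markov property nor smoothness is enough for this. Its proof uses the growth of $a$ at infinity, and we do not know whether a one-dimensional diffusion with a non-constant, smooth, bounded and uniformly positive coefficient has the CRP.

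\end{document}
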